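\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\II}{{\rm II}_1}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\pker}{proj\,ker}
\DeclareMathOperator{\tr}{tr}

\title{A Short Proof of Schaflitzel's Theorem on $\II$-Subfactors
with the $C^*$-Tensor Category of a Finite Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Schaflitzel showed that a finite index subfactor of the hyperfinite
$\II$-factor $R$ whose bimodule category is the representation category of a
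finite group $G$ has the form $R^G\subset (R\otimes \Mat_r)^H$, where the
subgroup $H$ acts on the matrix algebra $\Mat_r$ through a projective
representation $\psi$. We give a short direct proof modelled on the Galois
theory of fields. The larger factor is embedded in matrices over a Galois
extension of the smaller one, and $H$ is the stabilizer of an embedding of
least size. The proof uses no classification of subfactors or of $G$-algebras,
and it applies to arbitrary $\II$-factors. We also correct the condition on
$\psi$ in the original statement, which fails as printed for a subfactor of
index $8$.
\end{abstract}

\section*{Introduction}
An inclusion $N\subset M$ of $\II$-factors with finite index gives rise to the
$C^*$-tensor category $\cB_{N\subset M}$ generated by the $(N,N)$-bimodule
$L^2(M)$. Many inclusions share one category, and one would like to list them.
R.~Schaflitzel \cite{Sch} did so when $M$ is the hyperfinite factor $R$ and the
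category is the category $\cU_G$ of finite dimensional unitary representations
of a finite group $G$. The inclusions that occur are of the form
\[ R^G\subset (R\otimes \Mat_r)^H . \]

His proof first identifies the basic construction of $N\subset M$ with one of
A.~Wassermann's subfactors \cite{Wa}, by means of S.~Popa's classification of
finite depth subfactors \cite{Po}. It then determines all intermediate factors,
extending the method of M.~Nakamura and Z.~Takeda \cite{NT}, and finally applies
the imprimitivity theorem.

Later theory offers a second route. One encodes $M$ as a Q-system in $\cU_G$
(see \cite{Lo}, \cite{CHJP}), that is, as a finite dimensional $C^*$-algebra with
an action of $G$, and classifies these algebras as in V.~Ostrik's work
\cite{Os}. To return to factors one has to know that the functor from $\cU_G$ to
bimodules comes from an action of $G$. This follows either from the uniqueness of
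actions of fusion categories on $R$ (see \cite{HP}), or from reconstruction
theorems going back to J.E.~Roberts \cite{Ro} (see \cite{Ne} for a general
version). A closely related description of subfactors by finite dimensional
$G$-algebras is due to S.~Falgui\`eres and S.~Vaes \cite{FV}.

The proof in this article needs none of these results, and it never converts $M$
into a $G$-algebra. It has two steps.
\begin{itemize}
\item[1)] One commutation relation defines a factor $P$ with an outer action of
$G$ and $P^G=N$. One formula embeds $M$ in a matrix algebra over $P$.
\item[2)] We take an embedding $M\to P\otimes\Mat_r$ with $r$ minimal. Its
stabilizer is $H$, and Schur's lemma supplies the projective representation. The
conditional expectation onto the image fixes every $H$-invariant element, so the
image is $(P\otimes\Mat_r)^H$.
\end{itemize}
Only the basic rules for bimodules and for crossed products by finite groups
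enter. Hyperfiniteness plays no role until the last paragraph, where A.~Connes'
theorem on subfactors of $R$ identifies $P$ with $R$.

The ingredients have well-known origins. The factor $P$ is Roberts' crossed
product by the dual of $G$, and its description by module maps is taken from the
theory of Q-systems. In the form used here there is no product or involution to
construct and no Q-system axiom to verify. The embedding comes from Fell's
absorption principle. Step 2) imitates the embedding of a field in its normal
closure and the inertia groups of Clifford theory. Comparing coefficients in a
crossed product is the device of \cite{NT}, also used in \cite{Sch}.

One point of the original statement has to be changed. Schaflitzel's argument
shows that a certain induced representation is faithful, but the condition on the
projective representation printed in his theorem is stronger than this, and with
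that condition the theorem is false. We prove the theorem with the faithfulness
condition, which is necessary and sufficient. Section~\ref{Srem} contains the
counterexample. All references to \cite{Sch} are to the arXiv version.

\section{Preliminaries}
\subsection{Bimodules}\label{Sbim}
We use the following standard facts (see \cite{Bi}, \cite{JS}). Let $N$ be a
$\II$-factor, and let $\tr$ denote the normalized trace of any finite factor. For
an $(N,N)$-bimodule $\cX$ we write $\bL(\cX_N)$ for the algebra of bounded
operators commuting with the right action. It contains $N$, acting from the left,
and $\bL(L^2(N)_N)=N$. If $\cX\neq0$ has finite right dimension, then
$\bL(\cX_N)$ is an amplification of $N$, hence a $\II$-factor.

For a bounded right $N$-linear map $x:\cX\to\cX'$ and a bounded bimodule map
$T:\cY\to\cY'$ there is a map $x\otimes T:\cX\otimes_N\cY\to\cX'\otimes_N\cY'$.
This operation respects composition, adjoints, associativity of $\otimes_N$ and
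the identification $L^2(N)\otimes_N\cY=\cY$. The homomorphism
$x\mapsto x\otimes1$ on $\bL(\cX_N)$ is normal.

Let $N\subset M$ have finite index. The objects of $\cB_{N\subset M}$ are the
bimodules that embed in a finite direct sum of tensor powers of $L^2(M)$, and the
morphisms are all bounded bimodule maps. These objects have finite right
dimension. Since the tensor powers of $L^2(M)$ are the $L^2$-spaces of the Jones
tower, this is the category of \cite[Section 1.1]{Sch}.

An equivalence of $C^*$-tensor categories $F:\cU_G\to\cB_{N\subset M}$ is a fully
faithful, essentially surjective linear $*$-functor together with coherent
natural unitaries $F(V\otimes W)\cong F(V)\otimes_NF(W)$ and $F(\C)\cong L^2(N)$.
We treat these unitaries as identifications. Then $F$ preserves every identity
between intertwiners that is formed with linear combinations, compositions,
adjoints and tensor products.

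\subsection{Notation for groups}
Throughout, $G$ is a finite group with neutral element $e$, and $\Mat_r$ is the
algebra of complex $r\times r$ matrices. For a subgroup $H$ we put
$\core(H)=\bigcap_{g\in G}gHg^{-1}$, the largest normal subgroup of $G$ inside
$H$. (It is called $N(H)$ in \cite{Sch}.) A projective representation of $H$ is a
map $\psi$ from $H$ to the unitaries of $\Mat_r$ with
$\psi(h)\psi(h')\in\C\,\psi(hh')$. Its projective kernel is
$\pker\psi=\{h\in H:\psi(h)\in\C1\}$.

\subsection{Outer actions}\label{Sout}
Let $\alpha$ be an outer action of $G$ on a $\II$-factor $P$, let $N=P^G$, and let
$v_g$ be the unitary extension of $\alpha_g$ to $L^2(P)$. The crossed product
$P\rtimes G$ is a factor, so its representation on $L^2(P)$ by the operators
$\sum_gp_gv_g$, $p_g\in P$, is faithful. The commutant of this representation
consists of the right multiplications by elements of $N$. By the bicommutant
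theorem every element of $\bL(L^2(P)_N)$ is therefore uniquely of the form
$\sum_gp_gv_g$.

We regard $P$ and $\Mat_r$ as subalgebras of $P\otimes\Mat_r$ and write $\alpha_g$
also for $\alpha_g\otimes{\rm id}$. Fix a linear basis $(\epsilon_l)$ of $\Mat_r$.
Every linear map on $\Mat_r$ is uniquely of the form
$x\mapsto\sum_lc_l\,x\,\epsilon_l$ with $c_l\in\Mat_r$. Taking tensor products, we
see that every $\|\cdot\|_2$-bounded right $N$-linear map $E$ on $P\otimes\Mat_r$
has a \emph{unique} expansion
\begin{equation}\label{Eexp}
E(x)=\sum_{g,l}c_{g,l}\,\alpha_g(x)\,\epsilon_l ,\qquad
c_{g,l}\in P\otimes\Mat_r .
\end{equation}

\section{The Theorem}
\subsection{The subfactors $P^G\subset(P\otimes\Mat_r)^H$}\label{Smod}
Let $\alpha$ be an outer action of $G$ on a $\II$-factor $P$, and let $\psi$ be a
projective representation of a subgroup $H$ on $\C^r$. We denote by
$(P\otimes\Mat_r)^H$ the fixed point algebra of the outer action
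$h\mapsto\alpha_h\otimes\Ad\psi(h)$. It is a $\II$-factor containing $P^G$.

The following facts explain the condition in the theorem. They are used in
Section~\ref{Srem}, but not in the proof. The functor
$V\mapsto(L^2(P)\otimes V)^G$ is a fully faithful tensor functor from $\cU_G$ to
the $(P^G,P^G)$-bimodules (see \cite{Ro}, \cite{FV}). By Frobenius reciprocity it
sends the induced representation $\ind(\bar\psi\otimes\psi)$ to
$L^2((P\otimes\Mat_r)^H)$. So the inclusion has index $[G:H]\,r^2$, and its
category is equivalent to the subcategory of $\cU_G$ generated by
$\ind(\bar\psi\otimes\psi)$ (compare \cite[Section 2.1]{Sch}). The kernel of an
induced representation is the core of the kernel of the inducing one, so
\begin{equation}\label{Eker}
K:=\ker\ind(\bar\psi\otimes\psi)=\core(\pker\psi).
\end{equation}
By Burnside's theorem on tensor powers of a faithful representation, the
subcategory is $\cU_{G/K}$. It is equivalent to $\cU_G$ if and only if $K=\{e\}$.

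\begin{thm}\label{Th}
Let $G$ be a finite group, and let $N\subset M$ be an inclusion of $\II$-factors
with finite index such that $\cB_{N\subset M}$ is equivalent to $\cU_G$. Then
there are an outer action of $G$ on a $\II$-factor $P$, a subgroup $H$ of $G$ and
a projective representation $\psi$ of $H$ on some $\C^r$ with
\begin{equation}\label{Econd}
\core(\pker\psi)=\{e\}
\end{equation}
such that $N\subset M$ is isomorphic to $P^G\subset(P\otimes\Mat_r)^H$. If $M$ is
the hyperfinite $\II$-factor $R$, then $P\cong R$.
\end{thm}

\subsection{Remarks}\label{Srem}
(1) In place of (\ref{Econd}), Theorem 2.2 of \cite{Sch} requires the restriction
of $\psi$ to $\core(H)$ to have trivial projective kernel, that is,
\begin{equation}\label{Eold}
\pker\psi\cap\core(H)=\{e\}.
\end{equation}
There the left side of (\ref{Eold}) is taken to be the kernel of
$\ind(\bar\psi\otimes\psi)$. By (\ref{Eker}) this is correct exactly when that
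subgroup is normal in $G$, for instance if $H=G$, if $r=1$, or if $G$ is abelian.
In such cases (\ref{Econd}) and (\ref{Eold}) coincide.

\medskip\noindent
(2) In general (\ref{Eold}) cannot be achieved by any choice of $H$ and $\psi$.
Let $G=(S_3\times S_3)\rtimes\mathbb{Z}_2$, where $\mathbb{Z}_2$ exchanges the two
factors. Let $H=S_3\times S_3$ and $\psi(s,t)=\rho(s)$, where $\rho$ is the
irreducible representation of $S_3$ on $\C^2$. The group
$\pker\psi=\{e\}\times S_3$ meets its conjugate $S_3\times\{e\}$ trivially. By
Section~\ref{Smod}, $R^G\subset(R\otimes\Mat_2)^H$ is thus a hyperfinite subfactor
of index $8$ whose category is equivalent to $\cU_G$.

Suppose that this subfactor also arises from a subgroup $H'$ and a projective
representation $\psi'$ on $\C^{r'}$ satisfying (\ref{Eold}). From
$[G:H']\,r'^2=8$ we get that $r'\le2$ and that $[G:H']$ is a power of $2$. Hence
$H'$, and with it $\core(H')$, contains the normal Sylow subgroup
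$\mathbb{Z}_3\times\mathbb{Z}_3$ of $G$. By (\ref{Eold}), $\psi'$ embeds this
group in $PU(r')$, and hence in $PU(2)\cong SO(3)$. This is impossible, since
finite subgroups of $SO(3)$ of odd order are cyclic.

\section{The Proof of the Theorem}
Fix an equivalence $F:\cU_G\to\cB_{N\subset M}$. Choose a representation $\sigma$
on a space $V$ with $F(V)\cong L^2(M)$, and identify these two bimodules. Let
$\xi_1,\dots,\xi_n$ be an orthonormal basis of $V$.

Let $A=L^2(G)$, formed with the uniform probability measure, carry the left
regular representation. We view $V\otimes A$ as the space of $V$-valued functions
on $G$ and consider the intertwiners
\begin{align*}
w&:\C\to A, & w1&=\text{the constant function }1,\\
u_g&:A\to A, & (u_gf)(t)&=f(tg),\\
m&:A\otimes A\to A, & m(f\otimes f')&=ff',\\
s_j&:A\to V\otimes A, & (s_jf)(t)&=f(t)\,\sigma(t)\xi_j .
\end{align*}
The map $w$ is an isometry, and the $u_g$ form a unitary representation of $G$
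with $u_gw=w$. Moreover
\begin{gather}
ww^*=\tfrac1{|G|}\textstyle\sum_gu_g,\qquad m(w\otimes1)=1,\qquad
u_gm=m(u_g\otimes u_g),\label{E1}\\
s_i^*s_j=\delta_{ij}1,\qquad \textstyle\sum_js_js_j^*=1,\label{E2}\\
s_jm=(1\otimes m)(s_j\otimes1),\qquad
s_j^*(1\otimes m)=m(s_j^*\otimes1).\label{E3}
\end{gather}
Here (\ref{E2}) holds because $(\sigma(t)\xi_j)_j$ is an orthonormal basis for
each $t$, and (\ref{E3}) says that $s_j$ and $s_j^*$ commute with multiplication
by scalar functions.

Put $\cH=F(A)$. We use the same letters for the images of these intertwiners under
$F$. They are bimodule maps
\[ w:L^2(N)\to\cH,\quad u_g:\cH\to\cH,\quad m:\cH\otimes_N\cH\to\cH,\quad
s_j:\cH\to L^2(M)\otimes_N\cH \]
satisfying the same relations. Define
\[ P=\{x\in\bL(\cH_N):\ xm=m(x\otimes1)\ \text{ and }\ x^*m=m(x^*\otimes1)\}. \]

\begin{lem}\label{L1}
$P$ is a $\II$-factor containing $N$, and $N'\cap P=\C1$. The formula
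$\alpha_g(x)=u_gxu_g^*$ defines an action of $G$ on $P$ with $P^G=N$.
\end{lem}

\begin{proof}
As $x\mapsto x\otimes1$ is a normal $*$-homomorphism, $P$ is a von Neumann
subalgebra of the $\II$-factor $\bL(\cH_N)$. It contains $N$ because $m$ is left
$N$-linear. By the last relation in (\ref{E1}) it is invariant under $\Ad u_g$,
and $N\subset P^G$ because the $u_g$ are left $N$-linear.

An element $x\in P$ is determined by $xw$, since
\[ x=xm(w\otimes1)=m(xw\otimes1). \]
If $x\in N'\cap P$, then $xw:L^2(N)\to\cH$ is a bimodule map. Since $F$ is full
and the invariant vectors of $A$ are the constants, $xw$ is a multiple of $w$. So
$x$ is a scalar, and it follows that $P$ is a $\II$-factor.

If $x\in P^G$, then $x$ commutes with $ww^*$ by (\ref{E1}). The operator $b=w^*xw$
lies in $\bL(L^2(N)_N)=N$, and $xw=ww^*xw=wb=bw$. Hence $x=b$.
\end{proof}

By an \emph{embedding of degree $r$} we mean a unital $*$-homomorphism
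$\pi:M\to P\otimes\Mat_r$ with $\pi(b)=b\otimes1$ for all $b\in N$. Since $M$ has
only one tracial state, such a map preserves the trace, and so it is injective and
normal. We write $\pi(a)_{ij}\in P$ for the matrix entries of $\pi(a)$.

\begin{lem}\label{L2}
There is an embedding of degree $n$.
\end{lem}

\begin{proof}
Let $a\in M$ act on $L^2(M)$ by left multiplication, and put
\[ \pi(a)_{ij}=s_i^*(a\otimes1)s_j\in\bL(\cH_N). \]
By (\ref{E2}), $\pi$ is a unital $*$-homomorphism from $M$ to
$\bL(\cH_N)\otimes\Mat_n$. As the $s_j$ are left $N$-linear, $\pi(b)=b\otimes1$
for $b\in N$. By (\ref{E3}),
\begin{align*}
\pi(a)_{ij}\,m&=s_i^*(a\otimes1)(1\otimes m)(s_j\otimes1)\\
&=s_i^*(1\otimes m)(a\otimes1\otimes1)(s_j\otimes1)=m(\pi(a)_{ij}\otimes1).
\end{align*}
The same holds for $(\pi(a)_{ij})^*=\pi(a^*)_{ji}$, so $\pi(a)_{ij}\in P$.
\end{proof}

\begin{lem}\label{L3}
(i) Let $\pi$ be an embedding, and let $K$ be a normal subgroup of $G$ with
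$\alpha_k\circ\pi=\pi$ for all $k\in K$. Then $K=\{e\}$.

\noindent(ii) The action $\alpha$ is outer.
\end{lem}

\begin{proof}
(i) Let $\Omega\in\cH$ be the image of $1\in L^2(N)$ under $w$. This vector is
$N$-central and fixed by the $u_g$. The states
$x\mapsto\langle x\Omega,\Omega\rangle$ and $\tr$ on $P$ are $G$-invariant and
agree on $P^G=N$, so they are equal. If $\pi$ has degree $r$, we obtain
\[ \sum_{i,j}\|\pi(a)_{ij}\Omega\|^2=r\tr(a^*a)\qquad(a\in M). \]
Thus the maps $a\mapsto\pi(a)_{ij}\Omega$ extend to bimodule maps
$T_{ij}:L^2(M)\to\cH$ with $\sum T_{ij}^*T_{ij}=r1$. The assumption on $K$ gives
$u_kT_{ij}=T_{ij}$ for $k\in K$.

Since $F$ is fully faithful, the $T_{ij}$ come from intertwiners $V\to A$ with the
same properties. These are jointly injective, and their ranges consist of right
$K$-invariant functions. As $K$ is normal, such functions are also left
$K$-invariant. Hence $K$ acts trivially on $V$. But $\cH$ embeds in a direct sum
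of tensor powers of $L^2(M)$, so the regular representation $A$ embeds in a direct
sum of tensor powers of $V$. Therefore $K=\{e\}$.

(ii) A unitary of $P$ implementing $\alpha_g$ lies in $N'\cap P=\C1$, so that
$g\in\ker\alpha$. By Lemma~\ref{L2} and (i), $\ker\alpha=\{e\}$.
\end{proof}

From now on let $\pi$ be an embedding of the least possible degree $r$. For
$g\in G$ put
\[ I_g=\{c\in P\otimes\Mat_r:\ c\,\alpha_g(\pi(a))=\pi(a)\,c\ \text{ for all }
a\in M\}, \]
and let $H=\{g\in G:I_g\neq0\}$.

\begin{lem}\label{L4}
(i) $H$ is a subgroup of $G$, and there is a projective representation $\psi$ of
$H$ on $\C^r$ with $I_h=\C\,\psi(h)$ for all $h\in H$.

\noindent(ii) $\pi(M)=(P\otimes\Mat_r)^H$.
\end{lem}

\begin{proof}
(i) Taking $a\in N$ shows that $I_g\subset N'\cap(P\otimes\Mat_r)=\Mat_r$. In
particular the elements of $I_g$ are fixed by $\alpha$, and this gives
\[ I_gI_{g'}\subset I_{gg'},\qquad I_g^*=I_{g^{-1}}. \]
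A projection other than $0$ and $1$ in the $*$-algebra $I_e\subset\Mat_r$ would
cut $\pi$ down to an embedding of smaller degree. Hence $I_e=\C1$. If
$0\neq c\in I_h$, then $c^*c\in I_e$, so $c$ is a multiple of a unitary
$\psi(h)\in I_h$. From $I_h\psi(h)^*\subset I_e$ we get $I_h=\C\,\psi(h)$. The
displayed relations now show that $H$ is a subgroup and that $\psi$ is a
projective representation.

(ii) By (i), an element $z$ belongs to $(P\otimes\Mat_r)^H$ if and only if
\begin{equation}\label{Efix}
c\,\alpha_g(z)=z\,c\qquad\text{for all }g\in G\text{ and }c\in I_g .
\end{equation}
The elements of $\pi(M)$ have this property by the definition of $I_g$.

For the converse let $E:P\otimes\Mat_r\to\pi(M)$ be the trace preserving
conditional expectation. It is $\|\cdot\|_2$-bounded and right $N$-linear, and
$\alpha$ is outer, so $E$ has an expansion (\ref{Eexp}). Comparing coefficients in
the identity $E(\pi(a)x)=\pi(a)E(x)$ gives
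$c_{g,l}\,\alpha_g(\pi(a))=\pi(a)\,c_{g,l}$, that is, $c_{g,l}\in I_g$. If $z$
satisfies (\ref{Efix}), then
\[ E(z)=\sum_{g,l}c_{g,l}\,\alpha_g(z)\,\epsilon_l
=z\sum_{g,l}c_{g,l}\,\epsilon_l=z\,E(1)=z . \]
Thus $z\in\pi(M)$.
\end{proof}

So $\pi$ is an isomorphism from $N\subset M$ onto $P^G\subset(P\otimes\Mat_r)^H$.
For $k\in\pker\psi$ we have $1\in I_k$, which means $\alpha_k\circ\pi=\pi$.
Lemma~\ref{L3}(i), applied to $K=\core(\pker\psi)$, yields (\ref{Econd}).

Finally let $M=R$. Every $\II$-subfactor of $R$ is isomorphic to $R$ by Connes'
theorem \cite{Co}, and so is every finite amplification of $R$ \cite{MvN}. Hence
$N$, its amplification $\bL(\cH_N)$, and the subfactor $P$ of the latter are all
isomorphic to $R$. This proves Theorem~\ref{Th}. \qed

\end{document}
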